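\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\Per}{\operatorname{Per}}

\title{\textsf{Exact Thresholds for the Instability of\\ Fractional Reserve Banking}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lee (2023) gives sufficient conditions under which a low reserve requirement produces cycles of periods two and three. This paper obtains exact thresholds for every period and for chaos. Lowering the requirement never removes a period and never reduces topological entropy. This holds for every regular trading mechanism when the nominal interest rate is low, and for the isoelastic specification at all rates up to 25 percent. In these cases Lee's three-period condition is also necessary, but chaos begins well before it is met. Counterexamples show that some restriction on the interest rate is indispensable.
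\end{abstract}

\begin{quote}
[L]ike overlapping generations models, search models generate interesting dynamic equilibria, including cycles, chaos, and sunspot equilibria.
\hspace*{\fill}\textbf{\citet{LW03}}
\end{quote}

\section{Introduction}

Proposals for full reserves, from \citet{Fisher} to \citet{Friedman}, rest on a comparative claim: the less backing deposits have, the less stable the economy is. \citet{Lee} gives this claim a formal footing. In his model, a two-period cycle exists when the reserve requirement is below one explicit bound. A three-period cycle, and hence chaos, exists when it is below a second.

These conditions are only shown to be sufficient. They leave open which other periods occur between the two bounds, and whether a cycle can disappear as the requirement falls. This paper asks two questions. (i) Does each period have a single cutoff, with cycles of that period below it and none above it? (ii) Where exactly does chaos begin?

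The answer to the first question is yes at moderate interest rates. The set of periods and the topological entropy both grow as the requirement falls. I prove this for every regular trading mechanism at low interest rates, and for isoelastic utility with take-it-or-leave-it offers at all rates up to 25 percent. Without a restriction on the interest rate the answer is no. Even with isoelastic utility, chaos can then appear, vanish and return.

For the second question, I give an explicit equation for the onset of chaos. At low interest rates it almost coincides with the onset of cycles. In the isoelastic case there is no period-doubling cascade: period two appears, then period four, and then chaos. In Lee's calibration without credit, the threshold for chaos is about 47 percent higher than his bound.

\medskip
\noindent\textbf{Related Literature } The closest work is \citet{Lee}, whose Propositions 2--4 are sharpened here. His environment combines \citet{LW05} with the banks of \citet{BCW}. \citet{LW03} exhibit cycles and chaos in the underlying monetary model, and \citet{GMNW} show that intermediation can create instability.

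\citet{DKM} give a necessary and sufficient test for odd periods of a given unimodal map, which \citet{Uchiyama} applies numerically to overlapping generations. Such a test does not say whether the parameters that pass it form an interval. Abrupt transitions to chaos at a kink are known from the local theory of border collisions \citep{NY}, which \citet{MSG} apply to credit cycles. The results here are global in the policy parameter and cover all periods.

Monotonicity of entropy is classical for quadratic maps \citep{MT} and skew tent maps \citep{MV}. I borrow the reduction to a transversality inequality from \citet{Tsujii} and \citet{LSvS}. The velocity equation used below is a linearized form of Thurston's pull-back, and also appears in \citet{BS}. Period-doubling renormalization is standard as well. What this paper adds is a proof of the inequality for the banking model, whose map is kinked, nonlinear and not always expanding.

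\medskip
Section \ref{sec:model} recalls the model and Section \ref{sec:results} states the thresholds. Section \ref{sec:fail} gives the counterexamples, Section \ref{sec:cal} evaluates the thresholds, and Section \ref{sec:end} lists what remains open.

\section{Model}\label{sec:model}

In the economy of \citet{Lee}, an agent is a buyer with probability $\sigma\in(0,1)$, and a buyer meets a seller with probability $\alpha\in(0,1]$. Banks lend by creating deposits, subject to a reserve requirement $\chi\in(0,1]$. Let $i>0$ be the stationary nominal interest rate and $R=1+i$. Equilibrium real balances satisfy
\begin{equation}\label{eq:f}
z_t=f(z_{t+1}),\qquad f(z)=\frac{z\,[1+AL(z)]}{R},\qquad A=\frac{\alpha(1-\sigma+\sigma\chi)}{\chi}.
\end{equation}
The trading mechanism enters through the liquidity premium $L$. It is continuous, strictly decreasing on $(0,p^*]$ and zero on $[p^*,\infty)$, where $p^*$ is the payment for the efficient quantity. Since $\chi=\alpha(1-\sigma)/(A-\alpha\sigma)$, \emph{a lower reserve requirement is a higher $A$}.

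The mechanism is \emph{regular} if $L$ is $C^2$ on some interval $[p^*-\epsilon,p^*]$ and $L'(p^*)<0$, with derivatives taken from the left. In that case put
\[
\xi=-p^*L'(p^*),\qquad \kappa=-p^*L''(p^*)/L'(p^*).
\]
Take-it-or-leave-it offers and Kalai bargaining are regular when utility and cost are $C^3$. The \emph{isoelastic case} has take-it-or-leave-it offers, cost $c(q)=q$ and utility $u(q)=Cq^{1-\eta}/(1-\eta)$. The model's assumption $u(0)=0$ requires $0<\eta<1$. Then $L(z)=(p^*/z)^\eta-1$ on $(0,p^*]$, $\xi=\eta$ and $\kappa=1+\eta$.

The monetary steady state solves $AL(z_s)=i$. We have $f(z)>z$ below $z_s$ and $z/R\le f(z)<z$ above it, so every cycle lies in $[z_s/R,\infty)$. A cycle of $f$, read backward, is a periodic equilibrium. Let $\Per(A)$ be the set of least periods of cycles in $(0,\infty)$. Let $h(A)$ be the supremum of the topological entropy of $f$ over compact invariant subsets of $(0,\infty)$. There is \emph{chaos} if $h(A)>0$, which is equivalent to having a period that is not a power of two \citep{BC}.

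Feasible policies give $A\ge\alpha$. I allow all $A\ge\min\{\alpha,1/\xi\}$, so that thresholds are defined even when cycles survive full reserves.

\begin{definition}[\textbf{Monotone Instability}]
Instability is monotone if $A<A'$ implies $\Per(A)\subseteq\Per(A')$ and $h(A)\le h(A')$.
\end{definition}

\section{Results}\label{sec:results}

\citet{Lee} shows that period two occurs if $A\ge\bar A$, and period three if $A\ge\hat A$, where
\[
\bar A=\frac{R^2-1}{L(p^*/R)},\qquad \hat A=\frac{R^3-1}{L(p^*/R)}.
\]
These values correspond to his bounds $\bar\chi_m$ and $\hat\chi_m$. Define
\[
A_n=\inf\{A:n\in\Per(A)\}\quad(n\ge2),\qquad A_\infty=\inf\{A:h(A)>0\}.
\]

\begin{proposition}[\textbf{An Exact Threshold for Every Period}]\label{p:main}
Suppose that either
\begin{itemize}
\item[(a)] the mechanism is regular and $i$ is below a positive bound that depends only on $L$ and $\alpha$, or
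\item[(b)] the economy is isoelastic and $i\le1/4$.
\end{itemize}
Then instability is monotone. Hence period $n$ occurs for all $A>A_n$ and for no $A<A_n$. If $n$ is not a power of two, $A_n$ solves $f^n(p^*)=p^*$, and if $n$ is odd it is the least solution. A three-period cycle exists if and only if $A\ge\hat A$.
\end{proposition}
\begin{proof}Given in Appendix \ref{sec:proofs}.\end{proof}

To locate the onset of chaos, consider the equation
\begin{equation}\label{eq:star}
Q_1\left[1+AL\!\left(\frac{p^*Q_1}{R^3}\right)\right]=R^4,\qquad\text{where } Q_1=1+AL(p^*/R).
\end{equation}
For $\bar A<A<\hat A$, it says that $p^*$ lies on a four-period cycle.

\begin{proposition}[\textbf{The Onset of Chaos}]\label{p:chaos}
In case (b), and in case (a) with $\kappa<3$, equation \eqref{eq:star} has exactly one solution $A^*\in(\bar A,\hat A)$, and there is chaos if and only if $A>A^*$. In case (a) with $\kappa>3$, there is chaos if and only if $A>\bar A$. For every regular mechanism,
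\[
\xi A_2\to2,\qquad \xi A_\infty\to2,\qquad \xi A_3\to3\qquad\text{as } i\to0.
\]
\end{proposition}
\begin{proof}Given in Appendix \ref{sec:proofs}.\end{proof}

At low interest rates, chaos therefore fills almost all of the interval between Lee's two bounds. When $\kappa>3$, his bound for two-period cycles is in fact the exact threshold for chaos.

For the isoelastic case, define
\[
\chi_2=\frac{\alpha\eta(1-\sigma)}{\eta(1-\alpha\sigma)+(2-\eta)R},\qquad
\chi_4=\frac{\alpha\eta(1-\sigma)}{\eta(1-\alpha\sigma)+(2-\eta)R^2}.
\]
Lee's Proposition 3 shows that $\chi<\chi_2$ is sufficient for a cycle.

\begin{proposition}[\textbf{The Isoelastic Route to Chaos}]\label{p:iso}
In the isoelastic case, for every $i>0$, a nonconstant cycle exists if and only if $\chi<\chi_2$. If $i\le1/4$, period four occurs if and only if $\chi<\chi_4$, and period eight occurs if and only if there is chaos.
\end{proposition}
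\begin{proof}Given in Appendix \ref{sec:proofs}.\end{proof}

One statement in Lee's Proposition 4 needs correction. It excludes three-period cycles with $z_1<z_2<p^*\le z_3$, but one exists whenever $A>\hat A$. In that case $Rz_s>p^*$ and $f^3(Rp^*)=f(p^*/R)>Rp^*$, while $f^3(Rz_s)=z_s<Rz_s$. So $f^3$ fixes some $z_3\in(Rz_s,Rp^*)$. Then $z_2=z_3/R\in(z_s,p^*)$ and $z_1=f(z_2)<z_2$.

\section{When a Lower Requirement Stabilizes}\label{sec:fail}

One would like Proposition \ref{p:main} for all mechanisms and all interest rates. That statement is false.

\begin{proposition}[\textbf{Failure of Monotone Instability}]\label{p:fail}
(i) For every $i>0$ there are a regular mechanism and requirements $\chi''<\chi'\le1$ such that every period occurs at $\chi'$, while no nonconstant cycle exists at $\chi''$.

(ii) In the isoelastic case, for every $\eta\in(0,1)$ and all sufficiently large $i$, there are $\chi'''<\chi''<\chi'\le1$ such that every period occurs at $\chi'$ and at $\chi'''$, while no period exceeds two at $\chi''$.
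\end{proposition}
\begin{proof}Given in Appendix \ref{sec:proofs}.\end{proof}

Thus the bound in case (a) must depend on the mechanism, and case (b) needs some upper bound on $i$.

\section{Calibrated Example}\label{sec:cal}

Lee's calibration without credit has $\alpha=\sigma=0.5$, $\eta=0.1409$ and $i=0.0564$, so case (b) applies. Table \ref{tab} evaluates the formulas above. Chaos occupies about 86 percent of the interval between the thresholds for periods three and two. At his benchmark requirement of 7.77 percent, this model has no nonconstant cycle.

\begin{table}[ht]
\centering
\caption{Exact Thresholds, Rounded}\label{tab}
\begin{tabular}{lcccc}
\toprule
 & Period 2 & Period 4 & Chaos & Period 3\\
\midrule
$A$ & 14.94 & 15.72 & 15.72 & 23.05\\
$\chi$ (percent) & 1.702 & 1.616 & 1.616 & 1.096\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:end}

At moderate interest rates, the claim that lower reserves bring more instability holds period by period, and chaos follows closely on the first cycle. In general the claim can fail. I have not determined the largest interest rate for which it holds: the bound $1/4$ is not claimed to be optimal, and the bound in case (a) is not computed. For $\kappa=3$ the chaos threshold exists, but I give no equation for it. Lee's extension with unsecured credit is two-dimensional and is not covered.

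\begin{thebibliography}{99}\small
\bibitem[Baladi and Smania(2008)]{BS} Baladi, V., and D. Smania. 2008. ``Linear response formula for piecewise expanding unimodal maps.'' \emph{Nonlinearity} 21: 677--711.
\bibitem[Berentsen et al.(2007)]{BCW} Berentsen, A., G. Camera, and C. Waller. 2007. ``Money, credit and banking.'' \emph{J. Econ. Theory} 135: 171--195.
\bibitem[Block and Coppel(1992)]{BC} Block, L., and W. Coppel. 1992. \emph{Dynamics in One Dimension}. Springer.
\bibitem[Deng et al.(2022)]{DKM} Deng, L., M. A. Khan, and T. Mitra. 2022. ``Continuous unimodal maps in economic dynamics: On easily verifiable conditions for topological chaos.'' \emph{J. Econ. Theory} 201: 105446.
\bibitem[Fisher(1935)]{Fisher} Fisher, I. 1935. \emph{100\% Money}. Adelphi.
\bibitem[Friedman(1959)]{Friedman} Friedman, M. 1959. \emph{A Program for Monetary Stability}. Fordham University Press.
\bibitem[Gu et al.(2020)]{GMNW} Gu, C., C. Monnet, E. Nosal, and R. Wright. 2020. ``On the instability of banking and other financial intermediation.'' BIS Working Paper 862.
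\bibitem[Lagos and Wright(2003)]{LW03} Lagos, R., and R. Wright. 2003. ``Dynamics, cycles, and sunspot equilibria in `genuinely dynamic, fundamentally disaggregative' models of money.'' \emph{J. Econ. Theory} 109: 156--171.
\bibitem[Lagos and Wright(2005)]{LW05} Lagos, R., and R. Wright. 2005. ``A unified framework for monetary theory and policy analysis.'' \emph{J. Polit. Econ.} 113: 463--484.
\bibitem[Lee(2023)]{Lee} Lee, H. 2023. ``On the instability of fractional reserve banking.'' arXiv:2305.14503.
\bibitem[Levin et al.(2019)]{LSvS} Levin, G., W. Shen, and S. van Strien. 2019. ``Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps.'' arXiv:1902.06732.
\bibitem[Li and Yorke(1975)]{LY} Li, T.-Y., and J. Yorke. 1975. ``Period three implies chaos.'' \emph{Amer. Math. Monthly} 82: 985--992.
\bibitem[Matsuyama et al.(2016)]{MSG} Matsuyama, K., I. Sushko, and L. Gardini. 2016. ``Revisiting the model of credit cycles with good and bad projects.'' \emph{J. Econ. Theory} 163: 525--556.
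\bibitem[Milnor and Thurston(1988)]{MT} Milnor, J., and W. Thurston. 1988. ``On iterated maps of the interval.'' \emph{Lecture Notes in Math.} 1342: 465--563.
\bibitem[Misiurewicz and Szlenk(1980)]{MS} Misiurewicz, M., and W. Szlenk. 1980. ``Entropy of piecewise monotone mappings.'' \emph{Studia Math.} 67: 45--63.
\bibitem[Misiurewicz and Visinescu(1991)]{MV} Misiurewicz, M., and E. Visinescu. 1991. ``Kneading sequences of skew tent maps.'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 27: 125--140.
\bibitem[Nusse and Yorke(1995)]{NY} Nusse, H., and J. Yorke. 1995. ``Border-collision bifurcations for piecewise smooth one-dimensional maps.'' \emph{Int. J. Bifurcation and Chaos} 5: 189--207.
\bibitem[Tsujii(2000)]{Tsujii} Tsujii, M. 2000. ``A simple proof for monotonicity of entropy in the quadratic family.'' \emph{Ergodic Theory Dynam. Systems} 20: 925--933.
\bibitem[Uchiyama(2023)]{Uchiyama} Uchiyama, T. 2023. ``A necessary and sufficient condition for the existence of chaotic dynamics in an overlapping generations model.'' arXiv:2310.15755.
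\end{thebibliography}

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Two General Lemmas}

I use three classical facts about continuous interval maps.
\begin{itemize}
\item Each period implies all later ones in Sharkovskii's order $3,5,7,\dots,2\cdot3,2\cdot5,\dots,4\cdot3,\dots,4,2,1$ \citep{BC}.
\item If $f^3(x)\le x<f(x)<f^2(x)$ for some $x$, every period occurs \citep{LY}.
\item The entropy of a piecewise monotone map is the exponential growth rate of the number of monotone pieces of its iterates \citep{MS}. So it is positive if the derivatives of the iterates grow exponentially, uniformly on some interval.
\end{itemize}

Put $r=\log R$, $s=\log(p^*/z)$, $\ell(s)=L(p^*e^{-s})$ and $Q=1+A\ell$. Then $f$ becomes
\[
g(s)=s+r-\log Q(s).
\]
For $s\le0$ we have $g(s)=s+r$. For $s\ge0$ write $\pi=-g'=A\ell'/Q-1$, which increases with $A$, and let $\rho=\pi(0)$. A dot denotes the derivative in $\tau=\log A$.

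Call $A$ \emph{unimodal} if $\pi>0$ on $[0,r]$. Then $g$ maps $(-\infty,r]$ into itself, with a single maximum $g(0)=r$. Let $c_j=g^j(0)$. Every compact set is eventually mapped into the invariant interval $[\min\{0,c_2\},r]$, which therefore carries all cycles and all entropy. We have $c_2<0$ exactly when $A>\bar A$. In that case $c_3=c_2+r$, there is a unique $d\in(0,r)$ with $g(d)=0$, and
\begin{equation}\label{eq:Delta}
d-c_3=\int_d^r(\pi-1)\,ds.
\end{equation}
The proofs rest on two properties.
\begin{itemize}
\item[(T)] If $0$ has least period $n$, then $\dot c_n/(g^{n-1})'(c_1)>0$.
\item[(U)] If a cycle avoids $0$ and its period $n$ is not a power of two, then $|(g^n)'|>1$ on it.
\end{itemize}
The first lemma is a standard kneading argument, included because $g$ has a kink.

\begin{lemma}\label{l:knead}
Suppose every $A$ in an open half-line is unimodal and satisfies (T) and (U). Let $n$ not be a power of two. On the half-line, $h$ is nondecreasing and period $n$ persists as $A$ increases. If $A_n$ lies in the half-line, then $c_n=0$ at $A_n$.
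\end{lemma}

\begin{proof}
Code negative points by $\mathsf L$ and positive points by $\mathsf R$. A word is even if it contains an even number of $\mathsf R$'s. Compare sequences at their first difference, with $\mathsf L\prec\mathsf R$ after an even prefix and the reverse after an odd one. Itineraries are then nondecreasing in $s$. Let $K(\tau)$ be the limit of the itinerary of $s$ as $s\uparrow r$. It dominates all its shifts.

\emph{$K$ is nondecreasing.} It suffices to check this for each finite prefix, comparing each $\tau_0$ with nearby parameters. If $0$ is not periodic at $\tau_0$, the prefix is locally constant. If $0$ has period $k$, then $K(\tau_0)=W^\infty$ for an even word $W$ of length $k$, since $g^k$ maps a left neighborhood of $r$ to a left neighborhood of $r$. By (T), just above $\tau_0$ the last letter of $W$ is switched, which gives a larger word. Just below $\tau_0$, $K$ begins with $W$. Since $K$ dominates its shifts, $K\preceq WK\preceq W^2K\preceq\cdots$, so $K\preceq W^\infty$.

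\emph{Words persist.} The cylinder of a word is the open interval of points $s<r$ whose itinerary begins with that word. It is nonempty exactly when each suffix of the word is at most the prefix of $K$ of the same length. Necessity follows from the ordering of itineraries. Sufficiency follows by induction on the length: the left branch covers $(-\infty,r)$, and $\mathsf RW\preceq K$ forces a nonempty cylinder of $W$ to meet $(c_2,r)$. So nonempty cylinders stay nonempty as $\tau$ increases. Those beginning with $\mathsf R$ are the monotone pieces of the iterates on $[0,r]$. Hence $h$ is nondecreasing.

\emph{Periods persist.} Take an $n$-cycle and the itinerary of one of its positive points, using $K$ if the cycle contains $0$. Let $n'$ be the least period of this sequence. The closures of the cylinders of its prefixes intersect in a compact interval $J$, possibly a point, which $g^{n'}$ maps monotonically into itself. Hence $n\in\{n',2n'\}$.

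At a larger parameter the corresponding $J$ is nonempty, so it contains a fixed point of $g^{n'}$. If the orbit of this point avoids $0$, the given sequence is its itinerary. If the orbit contains $0$, a shift of the sequence equals $K$. In both cases the least period of the point is $n'$. As $n'$ is not a power of two, period $n$ occurs too.

Finally, as $A\downarrow A_n$, a sequence of $n$-cycles converges to a cycle whose period $n'$ divides $n$. Suppose the limit avoids $0$. Then $g^{n'}$ is monotone near it for nearby parameters, so $n\in\{n',2n'\}$. By (U) and the implicit function theorem, the $n'$-cycle survives slightly below $A_n$, and so does period $n$. This is a contradiction.
\end{proof}

The next lemma is a maximum principle that yields (T).

\begin{lemma}\label{l:max}
Let $\varphi$ be a family of unimodal maps whose maximum $\varphi(0)=c_1>0$ does not depend on $\tau$. Suppose that on each closed side of $0$ it is $C^2$ in $(x,\tau)$, with $\varphi'\ne0$. Suppose $0$ is periodic at some parameter, with orbit $P$. Define the velocity $a$ on $P$ by the backward recursion
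\begin{equation}\label{eq:vel}
a(0)=0,\qquad a(\varphi(x))=\varphi'(x)a(x)+\dot\varphi(x)\quad(x\ne0),
\end{equation}
and interpolate linearly between adjacent points of $P$. If
\[
\Omega=(\dot\varphi'+\varphi''a)/\varphi'
\]
is nonnegative to the left of $0$ and positive to the right, then $\varphi$ satisfies (T).
\end{lemma}

\begin{proof}
The numbers $\dot c_j$ obey the recursion \eqref{eq:vel} and start from $\dot c_1=0$. So the ratio in (T) equals $-a(c_1)$. Suppose $a(c_1)\ge0$.

Let $M$ be the largest slope of $a$, and let $I$ be the rightmost gap of $P$ with that slope. The function $v=\varphi'a+\dot\varphi$ satisfies $v'=\varphi'(M+\Omega)$ on $I$. It equals $a\circ\varphi$ on $P\setminus\{0\}$, and $v(0)=0\le a(c_1)$. Write $\varphi(I)=[y_-,y_+]$. Since $c_1$ can only be the upper endpoint,
\[
M(y_+-y_-)\ge a(y_+)-a(y_-)\ge M(y_+-y_-)+\int_I|\varphi'|\,\Omega .
\]
Thus $I$ lies to the left of $0$, and every gap in $\varphi(I)$ has slope $M$. But $\varphi(x)>x$ for all $x\le0$ in $P$, since otherwise $x$ would never return to $0$. So $\varphi(I)$ contains a gap to the right of $I$, a contradiction.
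\end{proof}

Property (T) is unaffected by a smooth change of coordinate that does not depend on $\tau$. The velocities on $P$ are multiplied by the derivative of that change. I use this freedom below.

\subsection{The Isoelastic Case}

Normalize $p^*=1$ and put
\[
m=1-\eta,\qquad \mu=1+m,\qquad B=A\eta,\qquad D=B-\eta,\qquad F(z)=Az^m-(A-1)z.
\]
Then $f=F/R$ on $(0,1]$, and $f\ge F/R$ everywhere.

\begin{lemma}\label{l:tanh}
Let $S>1$ and $0<z_1<z_2=e^{2\theta}z_1$. If $F(z_1)\ge Sz_2$ and $F(z_2)\le Sz_1$, then
\[
\frac{\tanh m\theta}{\tanh\theta}\le\frac{A-1-S}{A-1+S},
\]
with equality if both hypotheses are equalities. The left side increases strictly in $\theta$, and $D>\mu S$. Moreover, $2\in\Per(A)$ if and only if $D>\mu R$.
\end{lemma}

\begin{proof}
The hypotheses give
\[
e^{2m\theta}\le\frac{Sz_1+(A-1)z_2}{Sz_2+(A-1)z_1}.
\]
Applying $x\mapsto(x-1)/(x+1)$ gives the stated inequality. Its left side tends to $m$ as $\theta\to0$ and has logarithmic derivative $2m/\sinh2m\theta-2/\sinh2\theta>0$. So its right side exceeds $m$, which means $D>\mu S$.

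A two-cycle of $f$ satisfies the hypotheses with $S=R$. Conversely, $D>\mu R$ gives $f'(z_s)=m-D/R<-1$. Then $f^2(z)<z$ just below $z_s$, while $f^2(z_s/R)\ge z_s/R$, so a two-cycle exists.
\end{proof}

\begin{lemma}\label{l:iso}
Let $i\le1/4$ and $D>\mu R$. Then $A$ is unimodal and satisfies (T) and (U). If $c_2<0$ and $c_3<d$, there is chaos; otherwise $\Per(A)\subseteq\{1,2,4\}$. Period four occurs if and only if $D>\mu R^2$.
\end{lemma}

\begin{proof}
Here $Q=1+A(e^{\eta s}-1)$ for $s\ge0$, so
\[
\pi=D/Q-m,\qquad \pi'=-(\pi+1)(\pi+m),\qquad Q(r)=R^\eta+D(R^\eta-1)/\eta .
\]
Thus $\pi$ is decreasing and convex, and $\psi=1/(1+\pi)$ satisfies $0<\psi'<1$. Since $\psi(0)=1/B<1/2$ and $r<0.224$, we have $\psi<1$ on $[0,r]$. So $A$ is unimodal.

\medskip\noindent\emph{Step 1: low periods.}
If $D>\mu R^2$, then $Q(r)>R^2(e^{-\mu r}+\mu r)>R^2$, so $c_2<0$.

If $c_2\ge0$, then $g$ is a decreasing self-map of $[0,r]$ and no period exceeds two. The point $0$ is periodic only if $c_2=0$, and (T) then holds because $\dot g(r)<0$.

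Now let $c_2<0$, and put $G=g+r$ on $[d,r]$, where it equals $g^2$. In the variable $z$ this map is $F/R^2$. Its fixed point $\bar s$ satisfies $Q(\bar s)=R^2$ and $\pi(\bar s)=D/R^2-m$.

If $c_3\ge d$, then $G$ is a decreasing self-map of $[d,r]$. Cycles that miss $[d,r]$ stay in $[0,d)$, where $g$ is decreasing. So $\Per(A)\subseteq\{1,2,4\}$, and period four occurs exactly when $G$ has a two-cycle. By Lemma \ref{l:tanh} this requires $D>\mu R^2$. That inequality also suffices, since it gives $G'(\bar s)<-1$. If $c_3>d$, the point $0$ is not periodic.

From now on let $c_3\le d$. Lemma \ref{l:tanh}, with $z_1=e^{-r}$, $z_2=e^{-d}$ and $S=R^2$, gives $D>\mu R^2$, that is, $\pi(\bar s)>1$. It also excludes any two-cycle of $G$ narrower than $[d,r]$. Hence
\begin{equation}\label{eq:out}
c_3<d\quad\Longrightarrow\quad G^2(s)<s\ \text{ on }[d,\bar s).
\end{equation}
It remains to prove (T), and to prove chaos and (U) when $c_3<d$.

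\medskip\noindent\emph{Step 2: a criterion for (T).}
Let $T$ be the first return map of $g$ to $[0,r]$. Its slope is $-\pi$. Suppose $0$ is periodic, and write the velocity in the coordinate $s$ as $a=(1+Bw)/D$. Since $\dot g=-1+1/Q$, recursion \eqref{eq:vel} becomes
\begin{equation}\label{eq:w}
w(0)=-1/B,\qquad w(Ts)=-1-\pi(s)w(s)\quad(s\ne0).
\end{equation}
Apply Lemma \ref{l:max} in the coordinate $y=1-e^{-\gamma s}$, where $\gamma=1+m/\rho$ is frozen at the given parameter. The velocity becomes $\gamma(1-y)a$. A constant upper bound on $w$ is thus an affine bound in $y$, and it survives interpolation.

The left branch is affine in $y$ and independent of $\tau$, so $\Omega=0$ there. On the right branch the log absolute slope is $\log\pi+\gamma(\log Q-r)$. Applying $\partial_\tau+a\,\partial_s$ to it, with $\dot\pi=(\pi+1)/Q$, gives
\begin{equation}\label{eq:Om}
\frac DB\,\Omega=1+\frac m\rho-m(\pi+1)\left(\frac1\pi-\frac1\rho\right)w .
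\end{equation}
If $\pi(r)>1$, backward induction in \eqref{eq:w} gives $-1\le w\le0$, so (T) holds. In this case $T$ is uniformly expanding, which gives chaos and (U).

Assume henceforth that $\pi(r)=1-\delta$ with $\delta\ge0$. From $1/(\mu-\delta)=Q(r)/D$ and $D>\mu R^2$,
\[
\frac{\delta}{\mu-\delta}<2\mu\int_0^re^{-ms}\sinh s\,ds\le 2r-1+R^{-2}\le\frac{R^2-1}{6.5}.
\]
The second inequality uses $(1+m)e^{-ms}\le2e^{-s}$ for $s\le1/2$. For the third, $\log x-1+1/x$ is convex on $[1,25/16]$, vanishes at $1$, and is below $0.0863$ at $25/16$. Since $\rho-1=D-\mu>\mu(R^2-1)$, we obtain
\begin{equation}\label{eq:delta}
\delta\le0.08\mu\le0.16,\qquad \rho\ge1+6.5\,\delta .
\end{equation}
Now $\psi(r)\in[0.5,0.55]$, so $\psi(0)\ge\psi(r)-r>\psi(r)^2$. This gives $\rho<\pi(\pi+2)$ throughout $[0,r]$. If $w\le1$, the right side of \eqref{eq:Om} is therefore at least
\[
1-m+m\left(\frac{\pi+2}{\rho}-\frac1\pi\right)>0.
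\]
So (T) follows once we show that $w\le1$ on the orbit.

We also get $\rho<3$. By convexity the mean of $\pi$ on $[0,r]$ is below $2$, so $c_3>0$. Thus $T=g$ on $[0,d]$ and $T=G$ on $(d,r]$.

\medskip\noindent\emph{Step 3: bad points.}
Write $\tilde\pi=\pi\circ T$ and $\Gamma=\tilde\pi(1+\pi)$. Call $s$ \emph{bad} if $\Gamma(s)<2$. On each branch of $T$,
\[
(\log\Gamma)'=\frac{\pi(\tilde\pi+1)(\tilde\pi+m)}{\tilde\pi}-(\pi+m)\ge\pi\tilde\pi+m(\pi-1)>0,
\]
because $\pi,\tilde\pi\ge0.84$. Also $\Gamma(0)\ge(1-\delta)(2+6.5\delta)\ge2$ and $\Gamma(\bar s)>2$. So the bad set is either empty or an interval $(d,b)$ with $b<\bar s$. If $c_3=d$, the orbit of $0$ contains no bad point.

For the rest of this step, suppose that $c_3<d$ and that bad points exist. For $s\in[d,\bar s)$, \eqref{eq:out} shows that the mean of $\pi$ on $[s,G(s)]$ exceeds one. By convexity, $\pi(s)+\pi(G(s))\ge2$. At a bad point $1-\delta\le\tilde\pi<1$, so $\delta>0$ and
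\begin{equation}\label{eq:bad}
1-\delta^2\le\tilde\pi(2-\tilde\pi)\le\pi\tilde\pi<2-\tilde\pi\le1+\delta .
\end{equation}
Letting $s\downarrow d$ gives $1+\delta\le\pi(d)\le(1+\delta)/(1-\delta)$. Put $\Delta=d-c_3$. By \eqref{eq:Delta} and \eqref{eq:delta},
\[
\Delta=\int_{1-\delta}^{\pi(d)}\frac{(x-1)\,dx}{(x+1)(x+m)}\le\frac{(\pi(d)-1)^2-\delta^2}{4\mu}\le0.094\,\delta .
\]
Since $Q(d)Q(r)=R^4e^\Delta$,
\[
(\pi(\bar s)+m)^2=e^\Delta(\pi(d)+m)(\pi(r)+m)\le1.016\,(1.16+2.221m+m^2)\le(1.11+m)^2 .
\]
Hence $\pi(\bar s)\le1.11$ and $\rho=(\pi(\bar s)+m)R^2-m\le2.3$.

Next, $\psi(c_3)\ge\psi(d)-\Delta\ge(1-1.188\delta)/2$, which gives $\pi(c_3)\le1+3\delta\le1.48$. So $c_4\le1.48\Delta\le0.14\delta$. As $|\pi'|\le3.3^2$,
\begin{equation}\label{eq:steep}
\pi\ge\rho-1.6\,\delta\ge1+4.9\,\delta\quad\text{on }[0,c_4].
\end{equation}
In particular $c_4<c_3$. Since $\pi>1$ on $[c_4,c_3]$, we also have $c_5\ge c_3$.

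Put $x_*=\max\{c_5,\bar s\}$, $y_*=\max\{d,G(x_*)\}$ and
\[
X=[0,c_4]\cup[c_3,y_*]\cup[x_*,r].
\]
This set is $T$-invariant. If $c_5\le\bar s$, it equals $[0,c_4]\cup[c_3,r]$, and we use $c_5\ge c_3$. Otherwise we use $G(y_*)\ge x_*$, which follows from \eqref{eq:out}. Moreover,
\[
G(x_*)-c_3\le\pi(\bar s)(r-c_5)\le\pi(\bar s)\,\rho\,\pi(c_3)\,\Delta\le3.78\,\Delta ,
\]
so every bad point $s\in X$ has $s-c_3\le3.78\Delta$.

For bad $s$, integrating \eqref{eq:bad} over $(d,s)$ gives
\[
s-c_3\ge\Delta+(T^2s-c_3)/1.16.
\]
If $s,T^2s,\dots,T^8s$ were all bad, we would have $s-c_3\ge\Delta\sum_{j=0}^41.16^{-j}>3.79\Delta$. Together with \eqref{eq:out}, this proves:
\begin{quote}
$(*)$ The $T^2$-orbit of a bad point of $X$ passes through at most four consecutive bad points and then lands in $(c_3,d]$.
\end{quote}
If $c_3=d$ or there are no bad points, put $X=[0,r]$.

\medskip\noindent\emph{Step 4: proof of (T).}
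The $T$-orbit of $0$ lies in $X$. At its points other than $0$ and $d$, \eqref{eq:w} gives
\[
w(T^2s)=\tilde\pi\,(1+\pi w(s))-1 .
\]
Suppose $w(s)>1$. If $s$ is not bad, then $w(T^2s)>1$. If $s$ is bad, then by \eqref{eq:bad} each bad step takes a value $w\ge0$ to at least $(1-\delta^2)w-\delta$. By $(*)$ the orbit reaches $(c_3,d]$ with
\[
w>1-4\delta(1+\delta)\ge1-4.64\,\delta>0.
\]
Unless it has reached $d$, \eqref{eq:steep} shows that the next value exceeds $(1+4.9\delta)(2-4.64\delta)-1\ge1$.

So $w$ remains positive along the $T^2$-orbit of $s$, up to and including its first visit to $\{0,d\}$. Such a visit occurs because $d$ precedes $0$ on the cycle. But $w(0)$ and $w(d)=-(1-1/B)/\pi(d)$ are negative. Hence $w\le1$, and (T) holds.

\medskip\noindent\emph{Step 5: expansion.}
Let $c_3<d$. Along a $T$-orbit in $X$, pair each point of $(\bar s,r]$ with its predecessor, which lies in $[0,\bar s)$. Apart from the initial point, unpaired points have $\pi\ge\pi(\bar s)>1$. A pair whose first point is not bad has
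\[
\pi\tilde\pi\ge\frac{2\pi(\bar s)}{1+\pi(\bar s)}>1.
\]
By $(*)$, the other pairs come in runs of at most four, each followed by an unpaired point with $\pi\ge1+\delta$. The product of slopes over such a block is at least $(1-\delta^2)^4(1+\delta)>1$.

So $|(T^j)'|$ grows exponentially, uniformly on $X$, and there is chaos. A $g$-cycle of period greater than two cannot stay in $[0,d]$. By \eqref{eq:out}, its $T$-orbit cannot stay in $(d,r]$ either. It therefore meets $[c_3,d]\subset X$, which proves (U).
\end{proof}

\subsection{Proofs of the Propositions}

\begin{proof}[Proof of Proposition \ref{p:main}]
\emph{Case (b).} There are no nonconstant cycles when $D\le\mu R$, and Lemma \ref{l:knead} applies on the half-line $D>\mu R$. Periods two and four persist by the criteria in Lemmas \ref{l:tanh} and \ref{l:iso}. Higher powers of two occur exactly when there is chaos, so they persist too. Chaos requires $D>\mu R^2$, so $A_n$ lies in the half-line whenever $n$ is not a power of two.

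\medskip\noindent\emph{Case (a).} Fix a small $\varepsilon>0$, and then take $i$ sufficiently small. Implied constants depend only on $L$ and $\alpha$. Note that $\ell'(0)=\xi$.

\medskip\noindent\emph{Step 1: the outer ranges.}
If $A\xi\le2-\varepsilon/2$, the steady state is at $s=O(i)$, so all cycles lie in $s\le O(i)$. There $g'\ge1-A\ell'>-1$. This excludes two-cycles, and hence all nonconstant cycles.

Every $A$ with $A\xi>2-\varepsilon$ is unimodal. If $A\xi\ge2+\varepsilon$, then $\pi\ge1+\varepsilon/2$ on $[0,r]$, which gives chaos and (U). In this range
\[
|\dot g|/\pi=(\ell/\ell')(1+1/\pi)\le3r,
\]
so \eqref{eq:vel} gives $a=O(r/\varepsilon)$. Apply Lemma \ref{l:max} in the coordinate $x=p^*-z$, and let $k(x)$ be the value of $-(zL)'$ at $z=p^*-x$. On the left $\Omega=0$. On the right, $\varphi'=(1-Ak)/R<0$ and
\[
\Omega=\frac{A(k+k'a)}{Ak-1}>0,
\]
since $k(0)=\xi$ and $k'$ is bounded. So (T) holds.

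\medskip\noindent\emph{Step 2: renormalization when $|A\xi-2|<\varepsilon$.}
On $[-1,1]$ define
\[
g_0(x)=g(rx)/r,\qquad b_j=-g_j(1),\qquad g_{j+1}(x)=-g_j^2(-b_jx)/b_j,
\]
continuing as long as $0<b_j\le1/10$. Note that $b_0=O(\varepsilon)$. The same formulas define the maps at nearby parameters. Put
\[
N_j=\sup|g_j''/g_j'|,\qquad \omega_j=\partial_\tau\log|g_j'|,\qquad \bar\omega_j=\sup\omega_j.
\]
I claim that $g_j$ is a unimodal self-map of $[-1,1]$ with $g_j(0)=1$, that the ratio of its right to its left absolute slope at $0$ is $\rho^{(-1)^j}$, and that $N_j\le4^{-j}N_0$. Here $N_0=O(i)$ and $\rho=1+O(\varepsilon)$. The claim is clear for $j=0$.

The mean absolute slope of $g_j$ on $[0,1]$ is $1+b_j$. So the claim for $j$ implies
\begin{equation}\label{eq:slopes}
0.995\le|g_j'|/(1+b_j)\le1.005 .
\end{equation}
If $0<b_j\le1/10$, all absolute slopes are at most $1.11$. Then $g_j$ maps $[-b_j,b_j]$ into $[1-1.11b_j,1]$, and that interval into $[-b_j,0.24b_j]$. So $g_{j+1}$ is a unimodal self-map, the slope ratio is inverted, and $N_{j+1}\le2.2\,b_jN_j$. This proves the claim.

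Since $g_j(0)=1$ at every parameter, $|\dot g_j|\le\sup|\omega_j|\cdot\sup|g_j'|$. The chain rule then gives
\[
\omega_{j+1}(x)=\omega_j(-b_jx)+\omega_j(g_j(-b_jx))+O(N_j\sup|\omega_j|).
\]
Now $\omega_0=0$ on the left, and $\omega_0=(1+\pi)/(\pi Q)=2+O(\varepsilon)$ on the right. So $2-O(\varepsilon)\le\omega_1\le4+O(\varepsilon)$. At each later step the ratio $\inf\omega_j/\bar\omega_j$ falls by at most $O(N_j)$, and $\sum_jN_j=O(i)$. Therefore
\begin{equation}\label{eq:omega}
\omega_j\ge\bar\omega_j/3>0
\end{equation}
everywhere for $j\ge1$, and on $[0,1]$ for $j=0$. In particular $\dot b_j=\int_0^1\omega_j|g_j'|>0$.

When $g_{j+1}$ is defined, each of its cycles gives a cycle of $g_j$ with twice the period. Every cycle of $g_j$ with period above two arises in this way, because it uses both branches and so meets $[-b_j,0)$. The ratio in (T) for $g_{j+1}$ is $|g_j'(1)|/b_j$ times the ratio for $g_j$. There are three possibilities.
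\begin{itemize}
\item \emph{The process never stops.} Then all periods are powers of two, and $0$ is not periodic.
\item \emph{It stops with $b_j\le0$.} Then $g_j$ has no period above two, so there is no chaos. The point $0$ is periodic only if $b_j=0$, and (T) then follows from $\dot b_j>0$.
\item \emph{It stops with $b_j>1/10$.} Then $j\ge1$, and $1.09\le|g_j'|\le1.11^2$ by \eqref{eq:slopes} at levels $j$ and $j-1$. This gives chaos and (U). Recursion \eqref{eq:vel} for $g_j$ gives $|a|\le14\bar\omega_j$. So $\Omega\ge(1/3-14N_j)\bar\omega_j>0$, and (T) holds.
\end{itemize}
Thus Lemma \ref{l:knead} applies on the half-line $A\xi>2-\varepsilon$. By Step 1, this half-line contains every $A_n$.

\medskip\noindent\emph{Step 3: powers of two.}
Under chaos all these periods occur. By Lemma \ref{l:knead}, the parameters of Step 2 without chaos form an interval $Z$. Since $\dot b_j>0$, induction shows that the part of $Z$ on which $g_j$ is defined is a terminal subinterval. In $Z$, period $2^{j+1}$ occurs exactly when $g_j$ is defined and has a two-cycle. Such a cycle always exists when $b_j>0$. It remains to show that it persists while $b_j\le0$.

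Let $\{x,x+w\}\subset[0,1]$ be a two-cycle, with $w>0$. Keep $w$ fixed, and define $x(\tau)$ by $g_j(x)=x+w$. This equation has a unique solution between $0$ and the positive fixed point of $g_j$, and $|\dot x|\le|\dot g_j|\le1.11\bar\omega_j$. By \eqref{eq:omega},
\[
\frac{d}{d\tau}\int_x^{x+w}|g_j'|\ \ge\ \int_x^{x+w}|g_j'|\,(\omega_j-N_j|\dot x|)>0 .
\]
So $g_j^2(x)<x$ at larger parameters, while $g_j^2(0)\ge0$. Hence $[0,x)$ contains a point of period two.

\medskip\noindent\emph{Odd periods, in both cases.}
Let $n\ge3$ be odd. If $c_n=0$, then $0$ has an odd period between $3$ and $n$, so $n\in\Per(A)$. With Lemma \ref{l:knead}, this shows that $A_n$ is the least solution of $c_n=0$ and that period $n$ occurs there. For unimodal $A$, the equation $c_3=0$ means $c_2=-r$, that is, $A=\hat A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:chaos}]
The limits follow from Step 1 above, since $\varepsilon$ is arbitrary, and from the formula for $\hat A$.

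In case (a), consider the range $|A\xi-2|<\varepsilon$, which contains $\bar A$. Chaos requires $b_0>0$, that is, $A>\bar A$. Assume this, and put $\lambda_j=\log(1+b_j)$. A slope of $g_{j+1}$ on $[0,1]$ is the product of a left and a right slope of $g_j$. Hence
\[
\lambda_{j+1}=2\lambda_j-(-1)^j\log\rho+O(N_j).
\]
Since $N_1=O(i\lambda_0)$ and $N_{j+1}\le N_j/4$, solving from $j=1$ gives
\begin{equation}\label{eq:lam}
2^{1-j}\lambda_j=\lambda_1+\theta_j\log\rho+O(i\lambda_0),\qquad \theta_j=\frac{1+(-1)^j2^{1-j}}3 .
\end{equation}
Here $\theta_1=0$, and $\theta_j\in[1/4,1/2]$ for $j\ge2$. Also $\pi'=(1+\pi)(\ell''/\ell'-1-\pi)$ and $\ell''(0)/\ell'(0)=\kappa-1$. So $(\log\pi)'=2(\kappa-3)+o(1)$ on $[0,r]$ as $\varepsilon,i\to0$.

Let $\kappa>3$ and $\nu=2r(\kappa-3)$. The numbers $1+b_0$ and $1+b_1$ are the means of $\pi$ on $[0,r]$ and on $[(1-b_0)r,r]$. Thus
\[
\lambda_0=\log\rho+(1/2+o(1))\nu,\qquad \lambda_1=\log\rho+(1+o(1))\nu,
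\]
and so $\lambda_1+\theta_j\log\rho\ge\lambda_0$. By \eqref{eq:lam}, $\lambda_j\ge2^{j-2}\lambda_0$. The process must therefore stop with $b_j>1/10$. Together with Step 1, this shows that there is chaos exactly when $A>\bar A$.

Let $\kappa<3$. Then $\pi$ is strictly decreasing, so $\log\rho\ge\lambda_0$. If $b_1\le0$ there is no chaos. If $b_1>0$, then \eqref{eq:lam} gives $\lambda_j\ge2^{j-1}\lambda_0/5$ for $j\ge2$, and there is chaos. Now $b_1=c_4/(rb_0)$ is positive exactly when $c_3<d$. So chaos is equivalent to $A>\bar A$ together with $c_3<d$. This equivalence extends to the outer ranges by Step 1 and \eqref{eq:Delta}. It holds in case (b) by Lemma \ref{l:iso}.

It remains to solve the inequality $c_3<d$ in these two cases. It holds for $A\ge\hat A$, where $c_3\le0$. At $\bar A$ the function $\pi$ is strictly decreasing with mean one, so $\pi(r)<1$. By \eqref{eq:Delta}, $c_3>d$ just above $\bar A$. On $(\bar A,\hat A)$, the number $c_4$ has the sign of $d-c_3$, and $c_4=0$ is equation \eqref{eq:star}. At each zero of $c_4$ we have $(g^3)'(r)>0$, so (T) gives $\dot c_4>0$. Hence there is exactly one zero $A^*$, and $c_3<d$ exactly when $A>A^*$.
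\end{proof}

\begin{proof}[Proof of Proposition \ref{p:iso}]
The inequalities $D>\mu R$ and $D>\mu R^2$ are equivalent to $\chi<\chi_2$ and $\chi<\chi_4$, respectively. The claims follow from Lemmas \ref{l:tanh} and \ref{l:iso} and Sharkovskii's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fail}]
(i) Choose a smooth bounded $\ell$ on $[0,\infty)$, with $\ell(0)=0$ and $\ell'>0$, that is linear on $[0,2i]$. Require $\log(1+\ell)$ to equal $r/2$, $3r/4$ and $7r/4$ at the points $2i$, $2i+r/2$ and $2i+3r/4$, respectively. This premium arises from take-it-or-leave-it offers with $c(q)=q$ and $u'(q)=1+\ell(-\log q)$ on $(0,1]$.

At $A=1\ge\alpha$, the three points form a cycle of $g$. At $A=2(\sqrt R+1)$, we have $A\ell(s)=s$ on $[0,2i]$. The steady state is then $s=i$, and all cycles lie in $s\le i+r<2i$. There $g$ is increasing, so no nonconstant cycle exists.

(ii) Normalize $p^*=1$ and let $\Lambda=2/(2^\eta-1)$. For large $R$,
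\[
1<\Lambda R<R^{2-\eta/2}<\hat A .
\]
At $\hat A$ the point $p^*$ has period three, so every period occurs.

Take $A=\Lambda R$. Then $f(1/2)\ge1$, and $f(z)\le\Lambda z^m$ on $(0,1]$. So there are $x_0<x_1\le1/2$ with $f(x_0)=x_1$, $f(x_1)=1$ and $x_0\ge\Lambda^{-(1+m)/m^2}$. For large $R$,
\[
f^3(x_0)=1/R\le x_0<f(x_0)<f^2(x_0),
\]
so every period occurs.

Take $A=R^{2-\eta/2}$. For large $R$, both $f(1/R)$ and $f(1/2)$ exceed one. Since $f$ is concave on $(0,1]$, there is $z_d\in(1/2,1)$ such that $f\ge1$ on $J=[1/R,z_d]$ and $f$ decreases from $1$ to $1/R$ on $[z_d,1]$.

On $J$ we have $f^2=f/R\le A/R^2$. So $f^2$ maps $J$ into $[1/R,R^{-\eta/2}]$. For large $R$ this interval lies in $J$, and $f^2$ is increasing on it, since $f'>0$ wherever $z^\eta\le m$. Hence cycles that meet $J$ have period at most two.

The least point of any cycle is at most $z_s$ and is the image of a point $z\ge z_s>z_d$. It is therefore at least $1/R$. A cycle that misses $J$ thus has a point in $(z_d,1)$ and stays in that interval. There $f$ is decreasing, so its period is also at most two.
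\end{proof}

\end{document}
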